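\documentclass[prd,aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}
\title{BPS Solutions of $N=8$ Supergravity beyond $N=2$ Truncations\\
and Uniqueness of BPS Dyonic Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the general local form of the solutions of four-dimensional
$N=8$ supergravity that admit a Killing spinor with a timelike Killing
vector. They are described by one linear equation and a triholomorphic map
from the three-dimensional base into $E_{7(7)}/[SU(2)\times SO^*(12)]$,
the space of quaternionic magic $N=2$ truncations. The 24 compact
directions of this map are driven by the gauge fields of the gravitino
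multiplets and are missing from the existing classification. In
particular, every minimal hypersurface of $\R^4$ is locally the base of
static BPS solutions. Unless the hypersurface is flat, their supersymmetry
cannot be realized in any $N=2$ truncation. We then prove that the map is
constant for an asymptotically flat configuration of any number of BPS
black holes, provided that it is static, or rotates with velocity at most
$1/3$, or is axisymmetric. Flatness of the base, the multi-center form in
terms of 32 harmonic functions, and the preservation of four supercharges
all follow.
\end{abstract}
\maketitle

\section{Introduction}

Bogomol'nyi-Prasad-Sommerfield (BPS) saturated black holes supply the
states that $U$-duality \cite{HT} requires of the type-II string on a
six-torus. They are also the objects whose entropy is compared with
microscopic counting. For both purposes one has to know that the list of
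classical BPS solutions of the effective $N=8$ supergravity \cite{CJ} is
complete.

Cveti\v c and Youm \cite{CY} constructed static, spherically symmetric
dyons that preserve $1/4$ of the supersymmetry, and they posed the problem
of finding the most general BPS solution. Within spherical symmetry this
problem was solved by the five-parameter generating solution \cite{CTH},
whose entropy is given by the quartic $E_{7(7)}$ invariant \cite{KK}. Its
rotating non-extreme extension is also known \cite{CC}. Without spherical
symmetry one has the multi-center solutions of $N=2$ supergravity
\cite{BLS,DENEF}. They were embedded in the $N=8$ theory through the
truncation with scalar manifold $SO^*(12)/U(6)$ \cite{FGK}.

Whether there is anything else depends on a question first met by Tod
\cite{TOD}. A Killing spinor with a timelike Killing vector selects an
$N=2$ truncation at each point, and this truncation may vary from point to
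point. In pure $N=4$ supergravity Tod assumed that it does not
(``internal rigidity''). Bellor\'\i n and Ort\'\i n \cite{BO} later found
string-like exceptions, whose base is the product of a line and a surface.

For $N=8$ there are two general results. Meessen, Ort\'\i n and Vaul\`a
\cite{MOV} classified the timelike solutions locally. They concluded that
the projector onto the preserved supersymmetries is covariantly constant,
that the solution is built from harmonic functions, and that only
hypermultiplet scalars can curve the base, as they do in the $N=2$ theory
\cite{HMO}. The black holes of Ref.~\cite{OS} follow from this
classification once the hypermultiplets are switched off by assumption.
Bossard \cite{BOSSARD} argued that all composites of $1/8$ BPS black holes
lie in one truncation. His starting point is that the Killing spinor
equation factorizes near infinity and near each center, and this property
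is extended to the whole space by continuity. To our knowledge no global
argument for that step has been given. For pure $N=2$ supergravity, where
the question does not arise, a uniqueness theorem was proved in
Ref.~\cite{CRT}.

In this paper we obtain three results. First, we solve the timelike
Killing spinor equations in general. They admit a branch, carried by the
spin-$3/2$ part of the field strengths in the gravitino multiplets, on
which the three conclusions of Ref.~\cite{MOV} quoted above fail. Second,
we realize this branch by a family of exact solutions that depends on
arbitrary functions. It includes asymptotically flat solutions and
solutions with an analytic horizon, so neither property by itself forces a
fixed truncation. Third, we prove a global uniqueness theorem that allows
for all 64 directions in which the truncation can vary. It settles the
static case with no spatial symmetry, and it covers slowly rotating and
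axisymmetric configurations as well. We do not settle the case of rapid
rotation without axial symmetry.

Section II fixes the conventions. The general timelike solution is derived
in Section III, and the new explicit solutions are given in Section IV.
Section V contains the uniqueness theorem and Section VI the conclusions.

\section{$N=8$ Supergravity and Its Killing Spinor Equations}

The 70 scalars are described by $g(x)\in E_{7(7)}$, defined up to a local
$SU(8)$ transformation \cite{CJ}. A vector $\xi\in\R^{56}$ has the complex
antisymmetric central charge matrix $Z_{AB}(\xi)=Z^0_{AB}(g\xi)$, where
$A,B=1,\dots,8$ and $Z^0$ is a fixed identification. Complex conjugation
raises indices. The $SU(8)$ connection $Q$ and the self-dual scalar
vielbein $P$ are defined, for any $\xi(x)$, by
\begin{equation}
Z_{AB}(d\xi)=d[Z_{AB}(\xi)]+Q_A{}^CZ_{CB}(\xi)+Q_B{}^CZ_{AC}(\xi)
-\tfrac12P_{ABCD}\bar Z^{CD}(\xi).
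\label{mc}
\end{equation}
We write
\begin{equation}
\tfrac12\bar Z^{AB}(\xi)Z_{AB}(\xi')=(\xi,\xi')+i\langle\xi,\xi'\rangle .
\end{equation}
Here $\langle\,,\rangle$ is the constant symplectic form. The product
$(\,,)$ is positive and depends on the scalars, and $|\xi|$ is its norm.
With respect to it $Q$ acts antisymmetrically and $P$ symmetrically.

The 28 field strengths and their duals form an $\R^{56}$-valued two-form
$\cF$. In an orthonormal frame $(\theta^0,\theta^a)$, $a=1,2,3$, it obeys
\begin{equation}
iZ_{AB}(\cF)=F_{AB\,a}\left(\theta^0\wedge\theta^a
+\tfrac i2\varepsilon_{abc}\theta^b\wedge\theta^c\right),\qquad d\cF=0 .
\label{sd}
\end{equation}
We use two-component spinors $\epsilon_A$ and their conjugates
$\tilde\epsilon^A=-i\sigma_2(\epsilon_A)^*$. The gravitino and dilatino
variations vanish when\footnote{These are the standard transformation
rules, {\it e.g.}, Eqs.~(2.12) and (2.13) of Ref.~\cite{MOV}, with
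constant factors and phases absorbed into the fields. Equation (\ref{pot})
below, which closure of the supersymmetry algebra requires, checks the
relative coefficients.}
\begin{align}
\nabla^{(4)}\epsilon_A+Q_A{}^B\epsilon_B
&=\tfrac12(\sigma\cdot F_{AB})(\theta^0+\theta^a\sigma_a)\tilde\epsilon^B,
\label{grav}\\
(P_0-\sigma\cdot P)_{ABCD}\,\tilde\epsilon^D
&=-3\,\sigma\cdot F_{[AB}\,\epsilon_{C]} .
\label{dil}
\end{align}
The vector $k=(\epsilon_A^\dagger\epsilon_A,
\epsilon_A^\dagger\sigma_a\epsilon_A)$ is then a Killing vector, and we
assume throughout that it is timelike. We shall use the following
algebraic consequence of the Killing spinor identities
(Ref.~\cite{MOV}, Section 3.1): if (\ref{sd})--(\ref{dil}) hold with $k$
timelike, then the Einstein and scalar equations hold.

With $k=2\partial_t$ the metric is
\begin{equation}
ds^2=H^{-2}(dt+\omega)^2-H^2\gamma ,
\label{metric}
\end{equation}
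where $\gamma=e^ae^a$ is a metric on a three-dimensional base $\Sigma$.
From now on $*$, $\Div$, $\curl$ and the norms of one-forms refer to
$\gamma$. Define
\begin{equation}
h=d\ln H,\qquad d\omega=2H^2*\tau,\qquad \zeta=h-i\tau .
\label{defs}
\end{equation}
In the frame $\theta^0=H^{-1}(dt+\omega)$, $\theta^a=He^a$, the structure
equations give
\begin{equation}
\nabla^{(4)}\epsilon=dt\,\partial_t\epsilon+\nabla^\gamma\epsilon
+\tfrac12\zeta\,\epsilon
-\frac1{2H}(\sigma\cdot\zeta)(\theta^0+\theta^a\sigma_a)\epsilon ,
\label{spin}
\end{equation}
where $\zeta=\zeta_ae^a$ and $\nabla^\gamma$ is the spin connection of the
base.

\section{General Timelike Supersymmetric Solution}

\subsection{Solution of the Killing Spinor Equations}

Split $A=(i,m)$, with $i,j=1,2$ and $l,m,n=3,\dots,8$. Since $k^a=0$, the
two rows of the $2\times8$ matrix $\epsilon_A$ are orthogonal and of equal
length. An $SU(8)$ transformation therefore gives
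\begin{equation}
\epsilon_i=H^{-1/2}\chi_i,\qquad\epsilon_m=0,
\label{gauge}
\end{equation}
where $\chi_1,\chi_2$ are the unit spinors. They satisfy
$\tilde\chi^i=\varepsilon^{ij}\chi_j$, with
$\varepsilon^{12}=\varepsilon_{12}=1$. The gauge (\ref{gauge}) can be
reached with all fields independent of $t$.\footnote{Work first at one
point in the gauge (\ref{gauge}). The trace of the $(imn)$ component of
(\ref{dil}) gives $(P_0)_{12mn}=0$. The $(lmn)$ component and its
conjugate, combined with the self-duality of $P$, give $(P_0)_{lmni}=0$.
Thus $g$ can be chosen independent of $t$. Computing $\nabla^{(4)}k$ from
(\ref{grav}) gives $F_{12\,a}=\zeta_a/H$. Together with the $(12m)$
component of (\ref{dil}), this reduces the $\theta^0$ component of
(\ref{grav}) to $\partial_t\epsilon_A=0$.}

Introduce the following one-forms on the base, the last two being
spinor-valued:
\begin{equation}
f_{AB}=F_{AB\,a}\theta^a,\quad \beta_{mi}=f_{mi},\quad p_{mn}=P_{12mn},\quad
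\beta_m=\beta_{mi}\tilde\chi^i,\quad q_{lmn}=P_{lmni}\tilde\chi^i .
\end{equation}
In $N=2$ language $p$, $q$ and $\beta$ belong to the vector multiplets,
the hypermultiplets and the gravitino multiplets, respectively.

The $(imn)$ component of (\ref{dil}) reads
$\sigma\cdot(p_{mn}+f_{mn})\chi_i=0$. The $(12m)$ and $(lmn)$ components
are
\begin{equation}
\sigma_a\beta_{m\,a}=0,\qquad\sigma_aq_{lmn\,a}=0 .
\label{fueter0}
\end{equation}
Each of these removes only the spin-$1/2$ part of a vector-spinor. In
particular, $\beta$ need not vanish.

Next insert (\ref{spin}) and (\ref{gauge}) into (\ref{grav}). For $A=i$
the $\theta^0$ component gives $f_{12}=\zeta$, and the spatial components
then become
\begin{equation}
\nabla^\gamma\chi_i+Q_i{}^j\chi_j=\tfrac i2\tau\chi_i .
\label{solder0}
\end{equation}
Thus $Q_i{}^i=i\tau$, and the traceless part of $Q_i{}^j$ cancels the spin
connection. For $A=m$ the $\theta^0$ component holds by (\ref{fueter0}).
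In the spatial components we use
$(\sigma\cdot F)\sigma_a=2F_a-\sigma_a(\sigma\cdot F)$ and
(\ref{fueter0}), which give $Q_m{}^i\chi_i=\beta_m$. The Killing spinor
equations are therefore equivalent to (\ref{fueter0}), (\ref{solder0}) and
\begin{equation}
f_{12}=h-i\tau,\qquad f_{mn}=-p_{mn},\qquad
Q_m{}^i=\beta_{mj}\varepsilon^{ji}.
\label{fsol}
\end{equation}
The projector onto the directions $A=1,2$ is covariantly constant if and
only if $\beta=0$.

\subsection{Gauge Fields}

Let $\cI$ and $\psi$ be the vectors whose only non-zero central charges
are $Z_{12}(\cI)=H$ and $Z_{12}(\psi)=-i/H$. From (\ref{mc}) and
(\ref{fsol}),
\begin{equation}
(Z_{12},Z_{mn},Z_{mi})(d\cI)=H\,(h+i\tau,\,-p_{mn},\,-\beta_{mi}),
\qquad Z_{AB}(d\psi)=\frac iHf_{AB}.
\label{dI}
\end{equation}
Equation (\ref{sd}) states that $Z(\cF)=-i\theta^0\wedge f+H*f$. Hence
\begin{equation}
\iota_{\partial_t}\cF=-d\psi .
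\label{pot}
\end{equation}
The components of $\cF-d[\psi(dt+\omega)]$ are
$H*(h+i\tau,-p_{mn},+\beta_{mi})$, which differ from those of $*d\cI$ in
the sign of $\beta$.

Let $\Phi(x)$ be the reflection of $\R^{56}$ that reverses $Z_{mi}$ and
fixes $Z_{12}$ and $Z_{mn}$. We have found
\begin{equation}
\cF=d[\psi(dt+\omega)]+*\,\Phi\,d\cI,\qquad
d\omega=2*\langle\cI,d\cI\rangle,\qquad H^4=\Diamond(\cI).
\label{sol}
\end{equation}
Here $\Diamond$ is the quartic invariant, normalized to $|Z_{12}|^4$ when
the other central charges vanish. The Maxwell equations and Bianchi
identities become
\begin{equation}
\Div(\Phi\,d\cI)=0 .
\label{maxwell}
\end{equation}
For $\beta=0$ this is the Laplace equation of Ref.~\cite{MOV}.

Two consequences will be needed in Section V. Put
\begin{equation}
W=|p|^2+|\beta|^2,\qquad |p|^2=\sum_{m<n}|p_{mn}|^2,\qquad
|\beta|^2=\sum_{m,i}|\beta_{mi}|^2 .
\end{equation}
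By (\ref{dI}), $\langle\psi,\Phi d\cI\rangle=h$ and
$\langle\partial_a\psi,\Phi\partial_a\cI\rangle=-|h|^2+|\tau|^2-W$. So
(\ref{maxwell}) implies
\begin{equation}
-\Div h=|h|^2-|\tau|^2+W .
\label{divh}
\end{equation}
Also $\langle\psi,d\psi\rangle=\tau/H^2$. Its exterior derivative gives
\begin{equation}
\curl\tau={\rm Im}\Big(\sum_{m<n}\bar p^{mn}\times p_{mn}
+\bar\beta^{mi}\times\beta_{mi}\Big),\qquad\text{so}\qquad
|\curl\tau|\le W .
\label{curltau}
\end{equation}

\subsection{$E_{7(7)}$ Covariant Form of the Solution}

The reflection $\Phi$ is the conjugate by $g$ of
${\rm diag}(-1,-1,1,\dots,1)\in SU(8)$. It is a point of the conjugacy
class
\begin{equation}
{\cal Q}\simeq E_{7(7)}/[SU(2)\times SO^*(12)],
\end{equation}
which has 24 compact and 40 non-compact directions. Its $+1$ eigenspace
$\cN=({\bf1},{\bf32})$ is the charge space of an $N=2$ truncation with
scalar manifold $SO^*(12)/U(6)$. Its $-1$ eigenspace is
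$\cS=({\bf2},{\bf12})$. We split the ordinary derivative of
$\R^{56}$-valued functions as
\begin{equation}
d=\nabla+B,\qquad B=-\tfrac12\Phi\,d\Phi ,
\end{equation}
so that $\nabla$ preserves $\cN$ and $\cS$, while $B$ exchanges them. On
base indices $\nabla$ acts as the Levi-Civita connection.

An element of $\cS$ is a set of six spinors $Z_{mi}\tilde\chi^i$. Let
$J_a$ act on them as $-i\sigma_a$. The $J_a$ span the $su(2)$ factor of
the stabilizer of $\Phi$, and they obey
$J_aJ_b=-\delta_{ab}+\varepsilon_{abc}J_c$. The traceless part of
(\ref{solder0}) says that
\begin{equation}
\nabla_aJ_b=0 .
\label{solder}
\end{equation}
Let $\xi\in\cN$ have central charges $z=Z_{12}$ and $z_{mn}=Z_{mn}$. By
(\ref{mc}) and (\ref{fsol}),
\begin{equation}
Z_{mi}(B\xi)\tilde\chi^i=-z\beta_m-z_{mn}\tilde\beta^n
-\tfrac12\bar z^{nl}q_{mnl}.
\end{equation}
Spinor conjugation anticommutes with $\sigma_a$. The two conditions
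(\ref{fueter0}) are therefore together equivalent to
\begin{equation}
J_aB_a\xi=0\qquad\text{for all }\xi\in\cN .
\label{fueter}
\end{equation}
Equations (\ref{solder}) and (\ref{fueter}) make $\Phi$ a triholomorphic
map. They have the form found in Ref.~\cite{HMO} for hypermultiplet
scalars, but the target is now the indefinite space $\cal Q$.

The part of $d^2=0$ that exchanges $\cN$ and $\cS$ is
$\nabla_aB_b=\nabla_bB_a$. Applying $J_b\nabla_b$ to (\ref{fueter}) then
gives $\nabla_aB_a=0$ on $\cN$. The other block of $B$ is minus the
symplectic transpose of this one, so
\begin{equation}
\nabla_aB_a=0 .
\label{divB}
\end{equation}
Since $\Phi d\cI=\nabla\cI-B\cI$, we have
$\Div(\Phi d\cI)=\nabla_a\nabla_a\cI-B_aB_a\cI-(\nabla_aB_a)\cI$. Thus
(\ref{maxwell}) is the linear equation
\begin{equation}
\nabla_a\nabla_a\cI=B_aB_a\cI .
\label{linear}
\end{equation}

Call a pair $(\Phi,\cI)$ {\it admissible} if some $g\in E_{7(7)}$ brings
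it to the form used above, with $H>0$. For given $\Phi$ the admissible
$\cI$ form the open BPS orbit in $\cN$. The stabilizer of $\cI$ is
$E_{6(2)}$ \cite{FG}, on which $\Phi$ acts as the Cartan involution. The
stabilizer of the pair therefore lies in $SU(8)$, and the pair determines
$H$, $\psi$ and all 70 scalars. We arrive at the following result.

\medskip\noindent{\bf Local classification.} {\it Every timelike BPS
solution of $N=8$ supergravity is given by (\ref{metric}) and
(\ref{sol}), where $(\gamma,\Phi,J_a)$ solves (\ref{solder}) and
(\ref{fueter}), and $\cI$ is an admissible section of $\cN$ that solves
(\ref{linear}). Conversely, all such data locally define a BPS solution.}
\medskip

Only the converse remains to be shown. Choose $g(x)$ so that $\Phi$, $\cI$
and $J_a$ take the form used above. Define $\tau$ by $Q_i{}^i=i\tau$, and
$f$ by (\ref{fsol}). Then
$H^2\tau=\langle\cI,d\cI\rangle=\langle\cI,\Phi d\cI\rangle$. This is
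divergence free, by (\ref{maxwell}) and $\langle\xi,\Phi\xi\rangle=0$, so
$\omega$ exists locally. Equations (\ref{fueter0})--(\ref{fsol}) hold, so
(\ref{gauge}) is a Killing spinor. The two-form (\ref{sol}) satisfies
(\ref{sd}), and the remaining field equations follow from the Killing
spinor identities.

\section{BPS Solutions outside $N=2$ Truncations}

\subsection{Dyons Based on Minimal Hypersurfaces}

Let $(\Sigma,\gamma)$ be a hypersurface in Euclidean $\R^4$, with tangent
frame $e_a$, unit normal $\nu$ and second fundamental form $T_{ab}$. We
take $g$ in the subgroup $SL(2)\times SU(4)$ that belongs to pure $N=4$
supergravity. The components $Z_{AB}$ with $A,B\le4$ form a complex
six-vector $Z_\mu$, with $Z_{12}=(Z_4-iZ_6)/\sqrt2$ and
$Z_{34}=(Z_4+iZ_6)/\sqrt2$. On the corresponding charges
$(\xi',\xi'')\in\R^6\oplus\R^6$ we set
\begin{equation}
Z=O(x)\,(e^\varphi\xi'+ie^{-\varphi}\xi'').
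\end{equation}
Here $O(x)\in SO(4)$ takes $(e_1,e_2,e_3,\nu)$ to the first four basis
vectors of $\R^6$.

The only non-zero components of $P$ are $P_{1234}=d\varphi$ and its dual,
so $q=0$. The connection $Q$ is the spin connection of $\R^4$ in the
adapted frame. Rotations of the $e_a$ act with spin $1/2$ on each of the
blocks $A=1,2$ and $A=3,4$. Hence (\ref{solder0}) holds with $\tau=0$.
Rotations that mix $e_b$ with $\nu$ are off-diagonal and proportional to
$\sigma_b$. Hence $\beta_a\propto T_{ab}\sigma_b$, and (\ref{fueter0})
becomes
\begin{equation}
T_{ab}\sigma_a\sigma_b={\rm tr}\,T=0 .
\end{equation}
Supersymmetry thus requires precisely that $\Sigma$ be minimal.

Let $\ell$ be the sixth basis vector. For positive functions $u$ and $w$,
the section $\cI=(u\nu,w\ell)/\sqrt2$ is admissible, with $H^2=uw$ and
$e^{2\varphi}=w/u$. We have $\nabla\nu=\nabla\ell=B\ell=0$ and
$B_aB_a\nu=-|T|^2\nu$. So (\ref{linear}) reduces to
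\begin{equation}
\Delta u+|T|^2u=0,\qquad\Delta w=0 ,
\label{jacobi}
\end{equation}
the first of which is the Jacobi equation of $\Sigma$. With
$\psi=(\ell/w,-\nu/u)/\sqrt2$, the $\xi''$ components of (\ref{sol}) give
\begin{gather}
ds^2=\frac{dt^2}{uw}-uw\,\gamma,\qquad e^{2\varphi}=\frac wu,\nonumber\\
F^\mu=\frac1{\sqrt2}\,dt\wedge d\Big(\frac{\nu^\mu}u\Big)\quad
(\mu=1,\dots,4),\qquad F^6=\frac1{\sqrt2}*dw .
\label{minsol}
\end{gather}
{\it Every minimal hypersurface, with positive solutions of
(\ref{jacobi}), gives a BPS solution.} Positive solutions always exist
locally, since each component $\nu^\mu$ solves the Jacobi equation.

The field equations can also be checked without supersymmetry. The axion
is not sourced, because each field strength is purely electric or purely
magnetic. For electric potentials $A^\mu/\sqrt2$ and a magnetic potential
$\tilde A/\sqrt2$, the static equations follow from
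\begin{equation}
{\cal L}_3=\sqrt\gamma\,\big[R-|d\ln u|^2+u^2|dA^\mu|^2-|d\ln w|^2
+w^2|d\tilde A|^2\big].
\end{equation}
The pair $(w,\tilde A=1/w)$ solves its equations for harmonic $w$ and has
zero stress tensor. For $A^\mu=\nu^\mu/u$, the Maxwell equation is
$u\Delta\nu^\mu-\nu^\mu\Delta u=0$. The equation
$\Delta\ln u=-u^2|dA^\mu|^2$ is the Jacobi equation. The Einstein equation
is
\begin{equation}
R_{ab}=-\partial_a\nu\cdot\partial_b\nu=-T_{ac}T_{cb},
\label{ricci}
\end{equation}
which is the Gauss equation of a minimal hypersurface.

For a timelike BPS solution of ungauged $N=2$ supergravity, $R_{ab}$ is a
positive multiple of the pull-back of the hypermultiplet metric
\cite{HMO}. It is therefore non-negative. By (\ref{ricci}), a solution
with $T\neq0$ is not a BPS solution with Killing vector $\partial_t$ of
any $N=2$ truncation.\footnote{Five-dimensional solutions that are
supersymmetric in the $N=8$ theory, but not in the $N=2$ truncations that
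contain them, were found in Ref.~\cite{BTV} from flux compactifications.}
Its base is curved although $q=0$, so it is not contained in the
classification of Ref.~\cite{MOV}. When $\det T\ne0$ the base has no flat
factor, so it is not among the solutions of Ref.~\cite{BO} either.

\subsection{Examples}

\begin{itemize}
\item
{\bf Catenoid dyon.} Take the hypersurface $(R\,\hat n,-c^2G(R))$, where
$\hat n\in S^2$, and define
\begin{equation}
G=\int_R^\infty\frac{dR'}{\sqrt{R'^4-c^4}},\qquad
L=\sqrt{1-\frac{c^4}{R^4}} .
\end{equation}
Its principal curvatures are $\pm(1,1,-2)\,c^2/R^3$. The height function
$G$ is harmonic. Vertical translations and dilations give the Jacobi
fields $L$ and $R^{-1}+LG$. For constants $\mathsf P,\mathsf Q>0$ we
obtain
\begin{gather}
\gamma=\frac{dR^2}{L^2}+R^2d\Omega^2,\qquad
\nu=\Big(-\frac{c^2}{R^2}\,\hat n,\ L\Big),\nonumber\\
u=L+\frac{\mathsf Q}2\Big(\frac1R+LG\Big),\qquad w=1+\mathsf P\,G .
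\end{gather}
At $c=0$ this is the extreme dyon of Ref.~\cite{KLOPV}. For $c\neq0$ it is
still asymptotically flat, with the same charges and the same mass
$M=(\mathsf P+\mathsf Q)/2$. The metric is still spherically symmetric,
but $F^1,F^2,F^3$ now carry dipole fields. On the second sheet of the
catenoid $u$ tends to $-1-\mathsf QG(c)$. It therefore has a zero, at
which the dilaton diverges.

\item
{\bf Horizons with $\beta\neq0$.} Minimal hypersurfaces are analytic. Let
$r$ be the geodesic distance from a point where $T\ne0$. Hadamard's
elementary solutions \cite{HAD} of (\ref{jacobi}) are $u=U/r$ and $w=V/r$,
with $U=\mathsf Q+O(r^2)$ and $V=\mathsf P+O(r^2)$ analytic. Write
$\gamma=dr^2+r^2\gamma_r$ and $dt=dt'-\mathsf{PQ}\,dr/r^2$. Then
\begin{equation}
ds^2=\frac{r^2dt'^2-2\,\mathsf{PQ}\,dt'dr}{UV}
+\frac{(\mathsf{PQ})^2-(UV)^2}{r^2UV}\,dr^2-UV\gamma_r .
\end{equation}
This metric is analytic and non-degenerate at $r=0$. The angular
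derivatives of $\nu/u$ and $w$ are $O(r^2)$ and $O(r)$, so the field
strengths are analytic there too, as is the dilaton. We thus have a local
solution with a degenerate horizon of area $4\pi\mathsf{PQ}$, and with
$\beta\neq0$ arbitrarily close to it.
\end{itemize}

\section{Uniqueness of BPS Black Holes}

\subsection{Boundary Conditions}

Consider a smooth solution on $\R\times\Sigma$, with a Killing spinor
whose Killing vector is everywhere timelike. The metric is
(\ref{metric}), with $\omega$ globally defined. We assume that $\Sigma$ is
connected, and that outside a compact set it consists of one
asymptotically flat end and finitely many centers, defined as follows.
\begin{itemize}
\item
{\bf Asymptotically flat end.} This is the exterior of a ball in $\R^3$,
on which $\gamma$ is Euclidean up to $O(r^{-1})$, $H=1+O(r^{-1})$ and
$|P|+|f|=O(r^{-2})$.
\item
{\bf Center.} This is a region $(0,r_0)\times S$, with $S$ a closed
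connected surface, on which $\gamma$ is uniformly equivalent to a cone
$dr^2+r^2\gamma_S$. As $r\to0$ we require $H+|P|+|f|=O(r^{-1})$ and
$\|g\|+\|g^{-1}\|=o(r^{-1})$.
\end{itemize}

A regular degenerate horizon is a center. By this we mean a Killing
horizon of $k$ with compact sections, through which the fields extend
smoothly, and on which $k^2$ vanishes exactly to second order. In Gaussian
null coordinates one then has $H^{-2}=r^2\Lambda$ with $\Lambda>0$, and
$\gamma=(dr+r\alpha)^2+r^2\Lambda\gamma_r$, where $\alpha$ and $\gamma_r$
are a smooth one-form and metric on the sections. Smoothness of the
scalars gives $|P|=O(r^{-1})$. By (\ref{pot}), $\psi$ is smooth, and it
vanishes at $r=0$ because $|\psi|=1/H$. So $|f|=H|d\psi|=O(r^{-1})$. The
singular dyons of Ref.~\cite{CY} are centers as well, since for them $H$
and $\|g\|$ grow like $r^{-1/2}$.

The one-form
\begin{equation}
v=\omega/H^2
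\end{equation}
measures the velocity of the Killing observers relative to the slices of
constant $t$. These slices are spacelike when $|v|<1$. We call a solution
axisymmetric if a circle action that commutes with $k$ and has an axis
preserves the metric, the scalars and $\cF$.

\medskip\noindent{\bf Uniqueness theorem.} {\it Suppose that either
\begin{itemize}
\item[(a)] $|v|\le1/3$ everywhere, which includes the static case
$\omega=0$, or
\item[(b)] the solution is axisymmetric.
\end{itemize}
Then $\Phi$ is constant, $(\Sigma,\gamma)$ is Euclidean $\R^3$ with one
point $x_\alpha$ removed for each center, and
\begin{equation}
\cI=\cI_\infty+\sum_\alpha\frac{\Gamma_\alpha}{|x-x_\alpha|},\qquad
\langle\cI_\infty,\Gamma_\alpha\rangle+\sum_{\alpha'\ne\alpha}
\frac{\langle\Gamma_{\alpha'},\Gamma_\alpha\rangle}
{|x_{\alpha'}-x_\alpha|}=0 .
\label{multi}
\end{equation}
The vectors $\cI_\infty$ and $\Gamma_\alpha$ all lie in one fixed
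32-dimensional space $\cN$.}
\medskip

The positive mass theorem cannot be applied to the base, because its
curvature can be negative, as (\ref{ricci}) shows. We use a different
argument. Take a constant $\xi\in\R^{56}$, and let
$s=\frac12(1-\Phi)\xi$ be its projection onto $\cS$. From $d\xi=0$ we get
$\nabla s=-B(\xi-s)$ and $\nabla(\xi-s)=-Bs$. By (\ref{fueter}) and
(\ref{divB}), $X_a\equiv\nabla_as$ satisfies
\begin{equation}
J_aX_a=0,\qquad\nabla_aX_a=B_aB_as .
\label{dirac}
\end{equation}
So $s$ solves a Dirac equation. If $s\equiv0$ for a 32-dimensional space
of vectors $\xi$, then $\cN$ is constant, and so is $\Phi$. In case (a) we
show this by combining (\ref{divh}) with a refined Kato inequality. The
method is modeled on the curvature estimates for stable minimal
hypersurfaces \cite{SSY}.

\subsection{Algebraic Inequalities}

Let $X_a\in\cS$ be any three vectors with $J_aX_a=0$, and let $e$ be a
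unit vector. Write the projection of $X_a$ onto the four-plane spanned by
$e$ and the $J_be$ as $X_a^\parallel=\kappa_ae+\mu_{ab}J_be$. This
projection commutes with the $J_a$, so $J_aX_a^\parallel=0$. Hence
$\kappa_c=-\varepsilon_{abc}\mu_{ab}$, which implies
$|\kappa|^2\le2|\mu|^2$, or
\begin{equation}
|X^\parallel|^2\ge\tfrac32|\kappa|^2 .
\label{kato}
\end{equation}
This is the known Kato constant for harmonic spinors \cite{CGH}.

Next write $B=B'+B''$. The part $B'$ comes from $Q_m{}^i$ and is
antisymmetric with respect to $(\,,)$. The part $B''$ comes from $q$ and
is symmetric. Therefore $(s,B_aB_as)=|B''s|^2-|B's|^2$. We claim that
\begin{equation}
|B's|^2\le\tfrac43|\beta|^2|s|^2 .
\label{fourthirds}
\end{equation}
Both sides are invariant under $SU(2)\times U(6)$, and $SU(2)$ only
rotates the $J_a$. We may thus assume that the only components of $s$ are
$Z_{31}=s_1\ge0$ and $Z_{42}=s_2\ge0$. By (\ref{mc}) and (\ref{fsol}), the
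non-zero components of $B's$ are then
\begin{gather}
Z_{12}=s_1\bar\beta^{31}+s_2\bar\beta^{42},\qquad
Z_{34}=-s_2\beta_{31}-s_1\beta_{42},\nonumber\\
Z_{3m}=-s_1\beta_{m2},\qquad Z_{4m}=s_2\beta_{m1}\qquad(m\ge5).
\end{gather}
The second line contributes at most $|s|^2\sum_{m\ge5}|\beta_m|^2$. The
first line contributes
\begin{equation}
(s_1-s_2)^2\big(|\beta_{31}|^2+|\beta_{42}|^2\big)
+2s_1s_2\,|\beta_{31}+\beta_{42}|^2 .
\end{equation}
Now apply (\ref{kato}) to $X_a=\beta_a$, once with the unit vector $e$
that has $Z_{31}=Z_{42}=1/\sqrt2$, and once with $ie$. The two four-planes
are orthogonal, because real combinations of $1$ and $i\sigma_a$ have real
trace. Adding the two inequalities gives
$|\beta_{31}+\beta_{42}|^2\le\frac43(|\beta_3|^2+|\beta_4|^2)$. Since
$(s_1-s_2)^2+2s_1s_2=|s|^2$, (\ref{fourthirds}) follows.

Finally, $\nabla$ does not preserve $(\,,)$. By (\ref{mc}), the
metric-compatible derivative of $s$ is $X+Y$, where
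$Z_{mi}(Y)=-p_{mn}\varepsilon_{ij}\bar Z^{nj}(s)$. The map $s\mapsto Y_a$
is symmetric and commutes with the $J_b$. The singular values of the
antisymmetric matrix $p_a$ occur in pairs. Consequently
\begin{equation}
(J_bs,Y_a)=0,\qquad|Y|^2\le|p|^2|s|^2 .
\label{Y}
\end{equation}

\subsection{Static and Slowly Rotating Configurations}

On the asymptotically flat end $|P|$ and $|B|$ are $O(r^{-2})$. So the
scalars converge, and $\Phi=\Phi_\infty+O(r^{-1})$. Choose $\xi$ in the
$+1$ eigenspace of $\Phi_\infty$, so that $s=O(r^{-1})$. For $\delta>0$
define
\begin{equation}
\rho=\sqrt{|s|^2+\delta^2},\qquad
K=\frac{(s,X)}\rho+2\rho\,(v\times\tau-h),\qquad
h'=h-\frac{d\rho}{2\rho}.
\end{equation}
We shall prove that
\begin{equation}
\Div K\ge\tfrac43\,\rho\,|h'|^2 .
\label{key}
\end{equation}

Where $s\neq0$, put $\kappa=(s,X)/|s|$, $\eta=(s,Y)/|s|$ and
$\lambda=|s|/\rho\le1$. Where $s=0$, set all three to zero. Then
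$d\rho=\lambda(\kappa+\eta)$. From (\ref{dirac}),
\begin{equation}
\rho\,\Div\frac{(s,X)}\rho=|X|^2+2(X_a,Y_a)+|B''s|^2-|B's|^2
-\lambda^2\kappa\cdot(\kappa+\eta).
\label{part1}
\end{equation}
By (\ref{defs}), $\curl v=2\tau-2h\times v$. Together with (\ref{divh})
this gives
\begin{equation}
\Div(v\times\tau-h)=|h|^2+|\tau|^2-2h\cdot(v\times\tau)+W-v\cdot\curl\tau .
\end{equation}
It follows that
\begin{align}
\rho\,\Div[2\rho(v\times\tau-h)]
&=2\rho^2\big[|h'|^2+|\tau|^2-2h'\cdot(v\times\tau)+W-v\cdot\curl\tau\big]
-\tfrac12|d\rho|^2\nonumber\\
&\ge\tfrac43\rho^2\big(|h'|^2+W\big)-\tfrac12\lambda^2|\kappa+\eta|^2 ,
\label{part2}
\end{align}
where we used $|v|\le1/3$ and (\ref{curltau}).

Add (\ref{part1}) and (\ref{part2}). By (\ref{fourthirds}), the
$|\beta|^2$ part of $W$ dominates $|B's|^2$. By (\ref{Y}), the $|p|^2$
part supplies $\frac43|Y|^2$. Thus
\begin{equation}
\rho\Div K-\tfrac43\rho^2|h'|^2\ge|X|^2+2(X_a,Y_a)+\tfrac43|Y|^2
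-\lambda^2\big(\tfrac32|\kappa|^2+2\kappa\cdot\eta+\tfrac12|\eta|^2\big).
\end{equation}
The right-hand side is non-negative where $s=0$. Elsewhere, decompose $X$
and $Y$ with respect to the four-plane spanned by $s$ and the $J_as$. The
orthogonal components contribute
$|X^\perp+Y^\perp|^2+\frac13|Y^\perp|^2\ge0$. By (\ref{Y}),
$Y^\parallel=\eta\,s/|s|$. By (\ref{kato}), the remaining terms are at
least
\begin{equation}
(1-\lambda^2)\big(\tfrac32|\kappa|^2+2\kappa\cdot\eta
+\tfrac43|\eta|^2\big)+\tfrac56\lambda^2|\eta|^2\ge0 .
\end{equation}
This proves (\ref{key}).

We now integrate (\ref{key}) over $\Sigma$. At a center $|\xi|=o(r^{-1})$,
so $|K|=o(r^{-2})$. The surfaces of constant $r$ have area $O(r^2)$, so
the flux through them tends to zero.

On the asymptotically flat end $K=d\rho+O(\rho\,r^{-2})$ and
$|d\rho|=O(r^{-2})$, uniformly in $\delta$. The flux through the
coordinate sphere of radius $r$ is therefore
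\begin{equation}
r^2m'(r)+O(\delta+r^{-1}),\qquad m(r)=\oint\rho\,d\Omega .
\end{equation}
We have $m\ge4\pi\delta$ and $m\to4\pi\delta$. Hence $m'\le0$ along some
sequence of radii tending to infinity. It follows that
\begin{equation}
\int_\Sigma\rho\,|h'|^2\le C\delta ,
\end{equation}
with $C$ independent of $\delta$.

Let $\delta\to0$. By Fatou's lemma, $d\ln|s|=2h$ wherever $s\ne0$. So
$|s|/H^2$ is a positive constant on each component of the set
$\{s\neq0\}$. Such a component is both open and closed, and is therefore
all of $\Sigma$. This is impossible, since $s\to0$ and $H\to1$ at
infinity. Hence $s\equiv0$, and $\Phi=\Phi_\infty$.

\subsection{Axisymmetric Configurations}

In case (b), Eq.~(\ref{pot}) shows that a rotation changes $\psi$ by a
constant, and this constant vanishes because the axis is fixed. The
scalars and $\psi$ determine $\Phi$, since the directions $A=1,2$ span the
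range of the matrix $Z_{AB}(\psi)$. So $\Phi$ is invariant.

Take a point $x_0$ on the axis and choose $\xi\in\cN(x_0)$. Then $s$ is an
invariant $\R^{56}$-valued function that vanishes at $x_0$. It satisfies
$|\Delta s|\le C(|s|+|ds|)$ locally, by (\ref{dirac}). Aronszajn's theorem
\cite{ARON} states that a solution of such an inequality on a connected
manifold cannot vanish to infinite order at a point unless it vanishes
identically.

Suppose that $s\not\equiv0$. Let $\hat s$ be its leading Taylor polynomial
in normal coordinates, with $x^3$ along the axis. It has degree at least
one, takes values in $\cS(x_0)$, and obeys
\begin{equation}
J_a\partial_a\hat s=0,\qquad(x^1\partial_2-x^2\partial_1)\hat s=0 .
\end{equation}
The commutator of these two operators gives
$(J_1\partial_2-J_2\partial_1)\hat s=0$. Multiplying by $J_3$ we get
$(J_1\partial_1+J_2\partial_2)\hat s=0$, and then $\partial_3\hat s=0$.
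Thus $\hat s$ is a rotationally invariant harmonic polynomial in $x^1$ and
$x^2$. It is therefore constant, which is a contradiction. Hence
$s\equiv0$, and $\Phi$ is constant.

\subsection{Form of the Solution}

For constant $\Phi$ we have $B=0$, so $\cI$ is harmonic and takes values
in a fixed space $\cN$. By (\ref{solder}), a constant basis of $su(2)$
defines a global parallel frame $e^a$. In particular $\gamma$ is flat. It
remains to fill in the centers, in the spirit of Ref.~\cite{CRT}.

At a center every loop can be deformed to arbitrarily small length. The
closed forms $e^a$ therefore have no periods there, and $e^a=dx^a$ for a
local isometry $x$ into $\R^3$. The region $r<\varepsilon$ has diameter
$O(\varepsilon)$, so $x$ has a limit $x_\alpha$ as $r\to0$. The preimage
of $x_\alpha$ is discrete, and we can decrease $r_0$ so that the surface
$r=r_0$ avoids it.

Over a small punctured ball about $x_\alpha$, the map $x$ is then proper,
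and so it is a covering. The punctured ball is simply connected, so each
sheet is an isometric copy of it. For small $\varepsilon$, the region
$r<\varepsilon$ with the preimage of $x_\alpha$ removed is connected, so
it lies in one sheet. The center is thus the puncture of a Euclidean ball,
and $|x-x_\alpha|$ is comparable to $r$.

Adding one point for each center gives a complete flat manifold with an
asymptotically Euclidean end. By volume comparison it is $\R^3$. In a
fixed norm, $\cI$ is bounded by a multiple of $H\|g^{-1}\|=o(r^{-2})$ at a
center, and it converges at infinity. Being harmonic, it has only simple
poles, which is the first equation of (\ref{multi}). The second equation
expresses the vanishing of the flux of
$d\omega=2*\langle\cI,d\cI\rangle$ around each center. This completes the
proof.

The configurations (\ref{multi}) are those of
Refs.~\cite{BLS,DENEF,FGK}. With $\beta=q=0$, the Killing spinor equations
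remain satisfied when $\chi_i$ is multiplied by a constant real
combination of $1$ and $i\sigma_a$. Under the hypotheses of the theorem,
one preserved supercharge therefore implies four. From (\ref{dI}) and
(\ref{sol}) one recovers the familiar ADM mass and horizon areas,
\begin{equation}
M=Z_{12}\Big(\sum_\alpha\Gamma_\alpha\Big)\Big|_\infty,\qquad
A_\alpha=4\pi\sqrt{\Diamond(\Gamma_\alpha)} .
\end{equation}
The dyons of Ref.~\cite{CY} are one-center members with
$\Diamond(\Gamma)=0$.

\section{Conclusion}

A timelike BPS solution of $N=8$ supergravity need not lie in a fixed
$N=2$ truncation. The truncation can move triholomorphically in
$E_{7(7)}/[SU(2)\times SO^*(12)]$, with the hypermultiplet scalars along
the non-compact directions and the gauge fields of the gravitino
multiplets along the compact ones. Motion along the compact directions
replaces the Laplace equation by (\ref{maxwell}) and allows the base to be
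negatively curved. Minimal hypersurfaces of $\R^4$ provide an
infinite-dimensional family of such solutions.

For black holes this freedom is removed by a global argument. We have
proved that, when the Killing vector is timelike outside the centers, the
multi-center solutions of a single truncation exhaust the asymptotically
flat BPS configurations that are static, slowly rotating or axisymmetric.
For these configurations the theorem answers the question of
Ref.~\cite{CY}, and it justifies the step taken by continuity in
Ref.~\cite{BOSSARD} and by assumption in Ref.~\cite{OS}.

The bound $|v|\le1/3$ comes from the constants in (\ref{kato}) and
(\ref{fourthirds}), and we have no reason to think it is sharp. Within our
boundary conditions, a BPS black hole outside the family (\ref{multi})
would have to lack axial symmetry and have $|v|>1/3$ somewhere for every
choice of $t$. Whether one exists remains open. Solutions whose Killing
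vector is null somewhere outside the horizons have not been considered
here.

\end{document}
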